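\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{I}}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title{Subcomplexes on filtered Riemannian manifolds\\ by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rumin complex of a filtered Riemannian manifold can be built from an
explicit homotopy or from the spectral projection of a box operator.
Fischer and Tripaldi proved that the two resulting differentials are equal.
We give a short, self-contained proof of their theorem, including Rumin's
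splitting of the de Rham complex. A single unipotent operator carries the
fibrewise Hodge decomposition to a decomposition adapted to the exterior
derivative, and both constructions can be read off from the latter.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
On a filtered manifold, the de Rham complex $(\Omega,d)$ retracts onto a
smaller complex, whose bundles are the cohomology spaces of the osculating
Lie algebras. Rumin obtained it in subRiemannian geometry
\cite{Rum99,Rum01}. A second construction grew out of the
Bernstein--Gelfand--Gelfand (BGG) sequences of parabolic geometry
\cite{CSS01,CD01,DH22}. Fischer and Tripaldi proved that the two give the
same differential, first on homogeneous groups \cite{FT1} and then on
filtered Riemannian manifolds \cite[Theorem 4.12]{FT2}. The purpose of this
paper is to reduce the latter theorem to a few lines of linear algebra.

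\subsection{Sketch of the constructions and of the proof}
Let $d_0$ be the part of $d$ that preserves the weights of forms. The metric
provides its transpose $\delta_0$, its partial inverse $d_0^{-1}$, and the
orthogonal projection $\Pi_0$ onto $E_0=\ker d_0\cap\ker\delta_0$.

\subsubsection{The two constructions}
Rumin splits the de Rham complex into the subcomplexes
\[
E=\ker\delta_0\cap\ker(\delta_0d),\qquad F=\IM\delta_0+\IM(d\delta_0),
\]
and sets $d_c=\Pi_0d\,\Pi_E\Pi_0$, where $\Pi_E$ projects onto $E$ along $F$.
The second construction starts from $\Box=d\delta_0+\delta_0d$ and sets
\[
P=\frac1{2\pi i}\oint_{|z|=\varepsilon}(z-\Box)^{-1}dz,\qquad
L=P\Pi_0+(\id-P)(\id-\Pi_0),\qquad D=L^{-1}dL\,\Pi_0 .
\]
The main result, Theorem \ref{thm:main}, says that $\Pi_0$ is an isomorphism
of complexes from $(E,d)$ onto $(E_0,d_c)$, and that $D=d_c$.

\subsubsection{The proof}
Write $A=\IM\delta_0$. The unipotent operator $U=\id+(d-d_0)d_0^{-1}$ fixes
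$\ker\delta_0$ and sends $d_0a$ to $da$ for $a\in A$. It therefore turns
$\Omega=\ker\delta_0\oplus d_0A$ into $\Omega=\ker\delta_0\oplus dA$.
It follows that $\Omega=E\oplus F$, and that $E$ and $E_0$ are two
complements of $A$ in $\ker\delta_0$. This is Rumin's isomorphism.
The operator $\Box$ is zero on $E$ and invertible on $F$, so its resolvent
has a simple pole with residue $\Pi_E$. Thus $L$ restricts to the inverse of
Rumin's isomorphism, and $D=d_c$.

\subsection{Novelty and earlier works}
The theorem is not new, and neither are the operators involved. Its first
part and the homotopy $Q$ below are due to Rumin \cite[Theorem 1]{Rum99},
\cite[Theorem 2.6]{Rum01}; for the BGG counterpart of $Q$, see \cite{CD01}.
The operators $P$ and $L$ come from Dave and Haller \cite{DH22}, and the
identification of their complex with Rumin's is stated in \cite{Hal22}.

The work closest to our Lemma \ref{lem:split} is that of Grong and Tripaldi
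\cite{GT23}, who obtain the same decomposition by iterating
$\id-d_0^{-1}d-dd_0^{-1}$. The account in \cite[Section 2]{Tri26} derives
Rumin's theorem from operator identities for his projection. Neither argument
treats $P$, $L$ or $D$. The operator $U$ is the auxiliary operator $\id-b_1$
of \cite[Lemma 4.10]{FT2}, and it is the one inverted in the homological
perturbation lemma \cite{Cra04}. Cancelling an invertible block of a
differential by a unipotent change of basis is the classical Gaussian
elimination for complexes \cite{BN07}; see \cite{CH24,Chr26} for related
arguments in the BGG setting.

Our contribution is to deduce both constructions from this one change of
basis. In \cite{FT2}, $P$ is studied on its own. It is shown to be idempotent
by a residue calculation, a Fitting decomposition is proved for a high power
of $\Box$, and a nilpotency argument then identifies the image and kernel of
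$P$. Rumin's formula is separately checked to be a projection with the same
two subspaces, and several steps are adapted from \cite{FT1}. Further
calculations deal with the complementary complex and with the homotopy. None
of these steps is needed here. The only tools are the Hodge decomposition in
finite dimension, a finite geometric series, and Cauchy's theorem. We also see
that the homotopy constructed in \cite{FT2} is exactly Rumin's.

Two hypotheses that are left implicit in \cite{FT2} are stated below. The rank
of $d_0$ must be locally constant, since otherwise $\Pi_0$ does not act on
smooth forms. The variant in which $d$ is replaced by its algebraic part
$\tilde d$ requires a frame for which $\tilde d$ is a complex.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main}
contains the whole proof. In Section \ref{sec:other} we check that it also
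covers the other differentials and codifferentials allowed in \cite{FT2}.
Appendix \ref{sec:examples} shows why the two hypotheses above are needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weights on a filtered Riemannian manifold}
Let $M$ be a smooth $n$-dimensional manifold with subbundles
\[
0=H^0\subseteq H^1\subseteq\dots\subseteq H^s=TM,\qquad
[\Gamma(H^i),\Gamma(H^j)]\subseteq\Gamma(H^{i+j}),
\]
where $H^i=TM$ for $i>s$. Regular subRiemannian manifolds are examples.
Fix any Riemannian metric on $M$, and let $G^i$ be the orthogonal complement
of $H^{i-1}$ in $H^i$. A covector has \emph{weight} $i$ if it vanishes on
every $G^j$ with $j\ne i$, and weights add under wedge products. In this way
$\wedge^\bullet T^*M$ is an orthogonal sum of subbundles of weights
$0,\dots,N$, for some $N$.

Let $\Omega$ be the space of smooth forms, and $\Omega^{\ge w}$ the subspace
of those with components of weight at least $w$ only. An operator
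\emph{respects the filtration} if it preserves every $\Omega^{\ge w}$, and
\emph{increases the weights} if it maps every $\Omega^{\ge w}$ into
$\Omega^{\ge w+1}$. It is \emph{algebraic} if it comes from a smooth bundle
map. We write
\[
S\equiv T
\]
when $S$ and $T$ are differential operators respecting the filtration and
$S-T$ increases the weights. This relation is compatible with sums and
compositions.

\begin{lemma}\label{lem:inv}
If $T\equiv T_0$, where $T_0$ is algebraic and invertible in each fibre, then
$T$ is invertible, with
\begin{equation}\label{eq:neumann}
T^{-1}=\sum_{j=0}^{N}(\id-T_0^{-1}T)^j\,T_0^{-1}\equiv T_0^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The fibres are finite dimensional, so $T_0^{-1}$ respects the filtration.
Hence $\id-T_0^{-1}T$ increases the weights, and its $(N+1)$-th power is zero.
\end{proof}

\subsection{The base differential and codifferential}\label{sec:base}
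Take a local frame $(X_i)$ with $X_i\in\Gamma(G^{w_i})$ and dual coframe
$(\theta^i)$, and write $[X_i,X_j]=\sum_kc_{ij}^kX_k$. Then
\[
df=\sum_i(X_if)\,\theta^i,\qquad
d\theta^k=-\sum_{i<j}c_{ij}^k\,\theta^i\wedge\theta^j,
\]
and $c_{ij}^k=0$ when $w_i+w_j<w_k$. By the Leibniz rule, $d$ respects the
filtration and its weight-preserving part $d_0$ is algebraic. Explicitly,
$d_0$ is obtained by keeping only the $c_{ij}^k$ with $w_i+w_j=w_k$. These are
the structure constants of the osculating Lie algebras, so $d_0$ is their
Chevalley--Eilenberg differential, transported to $\Omega$ by the metric as
in \cite{FT2}. We have $d\equiv d_0$, and $d_0^2=0$ because $d_0^2$ is the
weight-preserving part of $d^2$.

In each fibre, let $\delta_0$ be the transpose of $d_0$. Let $d_0^{-1}$ be zero
on $(\IM d_0)^\perp$ and the inverse of $d_0:(\ker d_0)^\perp\to\IM d_0$ on
$\IM d_0$. Let $\Pi_0$ be the orthogonal projection onto the kernel of
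$\Box_0:=d_0\delta_0+\delta_0d_0$. Distinct weights are orthogonal, so all
these maps preserve the weights.

\emph{We assume throughout that $d_0$ has locally constant rank.} All these
maps are then smooth. Conversely, smoothness of $\Pi_0$ forces the assumption,
since $\operatorname{tr}\Pi_0=2^n-2\operatorname{rank}d_0$.

Put $E_0:=\IM\Pi_0$ and $F_0:=\ker\Pi_0$ in $\Omega$. The Hodge decomposition
of the fibres gives
\begin{gather}
A:=\IM\delta_0=\IM d_0^{-1},\qquad Z:=\ker\delta_0=\ker d_0^{-1},\qquad
d_0^{-1}d_0=\id\ \text{ on }A,\label{eq:AZ}\\
\Omega=Z\oplus d_0A,\qquad Z=E_0\oplus A,\qquad F_0=A\oplus d_0A.
\label{eq:hodge}
\end{gather}
Moreover, $\Box_0+\Pi_0$ is invertible in each fibre, and
\begin{equation}\label{eq:Pi0}
d_0^{-1}=\delta_0(\Box_0+\Pi_0)^{-1},\qquad
\Pi_0=\id-d_0^{-1}d_0-d_0d_0^{-1}.
\end{equation}

\section{Construction and comparison of the subcomplexes}\label{sec:main}

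\subsection{The subcomplexes $E$ and $F$}
In the notation \eqref{eq:AZ}, Rumin's subspaces are
\[
E=\{\alpha\in Z:\ d\alpha\in Z\},\qquad F=A+dA .
\]
Both are stable under $d$, as $d^2=0$. The operator
$U:=\id+(d-d_0)d_0^{-1}\equiv\id$ is invertible by Lemma \ref{lem:inv}, and
we set $Q:=d_0^{-1}U^{-1}\equiv d_0^{-1}$. By \eqref{eq:AZ}, for $\zeta\in Z$
and $a\in A$,
\begin{equation}\label{eq:U}
U(\zeta+d_0a)=\zeta+da,\qquad\text{and so}\qquad Q(\zeta+da)=a .
\end{equation}

\begin{lemma}\label{lem:split}
We have $Z=E\oplus A$ and $\Omega=E\oplus F$. The corresponding projections
of $\Omega$ are
\[
\Pi_E=\id-Qd-dQ\equiv\Pi_0\qquad\text{and}\qquad\Pi_F=Qd+dQ .
\]
\end{lemma}

\begin{proof}
Applying $U$ to $\Omega=Z\oplus d_0A$ gives $\Omega=Z\oplus dA$.
By \eqref{eq:U}, $Q$ has kernel $Z$ and image $A$, and $Qd$ is the identity on
$A$. So $Qd$ restricts to a projection of $Z$ onto $A$, whose kernel is $E$.
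Thus $Z=E\oplus A$ and $\Omega=E\oplus A\oplus dA$.

Now $\id-dQ$ projects $\Omega$ onto $Z$ along $dA$, and $\id-Qd$ projects $Z$
onto $E$ along $A$. Hence $\Pi_E=(\id-Qd)(\id-dQ)=\id-Qd-dQ$. Finally,
$\Pi_E\equiv\Pi_0$ by \eqref{eq:Pi0}.
\end{proof}

With $b:=-d_0^{-1}(d-d_0)$ we have $(\id-b)d_0^{-1}=d_0^{-1}U$, that is,
$Q=(\id-b)^{-1}d_0^{-1}$. So $\Pi_F$ is given by Rumin's formula: it is the
operator $\Pi$ of \cite[Lemma 4.10]{FT2}.

\subsection{The operators $\Box$, $P$ and $L$}
Let $\Box:=d\delta_0+\delta_0d$. To form its resolvent we allow complex
coefficients. Since $M$ need not be compact, the radius of the contour is
chosen locally.

\begin{proposition}\label{prop:P}
We have $\ker\Box=E$ and $\IM\Box=F$. Over any relatively compact open subset
of $M$, the resolvent $(z-\Box)^{-1}$ exists as a differential operator for
small $z\ne0$, and for small $\varepsilon>0$,
\[
P:=\frac1{2\pi i}\oint_{|z|=\varepsilon}(z-\Box)^{-1}dz=\Pi_E .
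\]
\end{proposition}

\begin{proof}
By the definitions of $E$ and $F$, the operator $\Box$ vanishes on $E$ and
takes its values in $F$. So $T:=\Box+\Pi_E$ preserves both summands, acting as
$\id$ on $E$ and as $\Box$ on $F$. Since $T\equiv\Box_0+\Pi_0$, Lemma
\ref{lem:inv} shows that $T$ is invertible, which gives the first claim.

Over a relatively compact open set, $z-\Box_0-\Pi_0$ is invertible in each
fibre for all $z$ in a disc about $0$. There, \eqref{eq:neumann} shows that
$(z-T)^{-1}$ is a differential operator with coefficients holomorphic in $z$.
Looking at $E$ and $F$ separately, we find for $z\neq0$ in this disc
\[
(z-\Box)^{-1}=z^{-1}\Pi_E+(z-T)^{-1}\Pi_F ,
\]
and the residue at $0$ is $\Pi_E$.
\end{proof}

In particular $P\equiv\Pi_0$, so that
\[
L:=P\Pi_0+(\id-P)(\id-\Pi_0)\equiv\id .
\]
By Lemma \ref{lem:inv}, $L$ has an inverse, which is a differential operator.

\subsection{The complexes $(E_0,d_c)$ and $(E_0,D)$}
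We can now define the differential operators
\[
d_c:=\Pi_0\,d\,\Pi_E\Pi_0,\qquad D:=L^{-1}dL\,\Pi_0,\qquad
C:=L^{-1}dL\,(\id-\Pi_0).
\]
They raise the degree by one, because $\Pi_0$, $\Pi_E$ and $L$ preserve it.

\begin{theorem}\label{thm:main}
Let $M$ be a filtered Riemannian manifold on which $d_0$ has locally constant
rank.
\begin{enumerate}
\item \textup{(Rumin)} The de Rham complex is the direct sum of $(E,d)$ and
$(F,d)$, and
\[
\Pi_E\Pi_0\Pi_E=\Pi_E,\qquad\Pi_0\Pi_E\Pi_0=\Pi_0,\qquad d_c^2=0 .
\]
The map $\Pi_0:(E,d)\to(E_0,d_c)$ is an isomorphism of complexes, with inverse
$\Pi_E$.
\item \textup{(Fischer--Tripaldi)} $D=d_c$.
\end{enumerate}
\end{theorem}

\begin{proof}
The splitting is Lemma \ref{lem:split}. We have $E_0\oplus A=Z=E\oplus A$, and
on $Z$ the maps $\Pi_0$ and $\Pi_E$ are the projections along $A$ onto these two
complements. Hence $\Pi_0:E\to E_0$ and $\Pi_E:E_0\to E$ are mutually inverse,
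which is what the first two identities say. By definition, $d_c$ is zero on
$F_0$, and on $E_0$ it is $d|_E$ transported by this isomorphism. This
proves (1).

Since $P=\Pi_E$, the operator $L$ agrees with $\Pi_E$ on $E_0$. So $L^{-1}$
agrees with $\Pi_0$ on $E$. As $d\,\Pi_E\Pi_0$ takes its values in $E$,
\[
D=L^{-1}d\,\Pi_E\Pi_0=\Pi_0\,d\,\Pi_E\Pi_0=d_c .\qedhere
\]
\end{proof}

\subsection{The complex $(F_0,C)$ and the cohomology}
The statements that accompany the theorem in \cite[Section 4.3]{FT2} also
follow from \eqref{eq:U}.

\begin{corollary}\label{cor:C}
\begin{enumerate}
\item The operator $L$ is an isomorphism of complexes from
$(E_0,D)\oplus(F_0,C)$ onto $(E,d)\oplus(F,d)$.
\item The chain map $\Pi_0L^{-1}:(\Omega,d)\to(E_0,D)$ has homotopy inverse
$L|_{E_0}$, with
\[
\id-L\Pi_0L^{-1}=dQ+Qd .
\]
In particular, $(E_0,D)$ computes the de Rham cohomology of $M$.
\item On $F_0$, the operator $g:=Cd_0^{-1}+d_0^{-1}d_0$ equals $L^{-1}U$. It is
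an isomorphism from the acyclic complex $(F_0,d_0)$ onto $(F_0,C)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The bijection $L$ maps $E_0$ into $E$ and $F_0$ into $F$, hence onto them. This
gives (1) and $L\Pi_0L^{-1}=\Pi_E$, so (2) follows from Lemma \ref{lem:split}.

By \eqref{eq:U}, $U(a+d_0a')=a+da'$ for $a,a'\in A$. So $U$ is an isomorphism of
complexes from $(F_0,d_0)$ onto $(F,d)$, and $L^{-1}U$ is one from $(F_0,d_0)$
onto $(F_0,C)$. Since $L$ fixes $A\subseteq F_0\cap F$ pointwise,
\[
L^{-1}U(a+d_0a')=a+Ca'=g(a+d_0a').
\]
Finally, $(F_0,d_0)$ is acyclic because $d_0$ is injective on $A$.
\end{proof}

\begin{remark}
By \eqref{eq:Pi0}, $d_0^{-1}=\delta_0\Box_0^{-1}$ on $F_0$, so $g$ is the
operator of \cite[Proposition 4.7]{FT2}. The homotopy of
\cite[Proposition 4.8]{FT2} is therefore
\[
Lg\,d_0^{-1}g^{-1}(\id-\Pi_0)L^{-1}=Ud_0^{-1}U^{-1}\Pi_F=Q .
\]
\end{remark}

\section{Other differentials and codifferentials}\label{sec:other}

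\subsection{The complex $(E_0,\tilde D)$}\label{sec:tilde}
Section \ref{sec:main} uses only that $d$ is a differential operator raising
the degree by one, with $d^2=0$ and $d\equiv d_0$.

In \cite{FT2}, $d$ is also replaced by $\tilde d$, the part of Cartan's formula
for $d$ that involves brackets. This expression is not tensorial (Example
\ref{ex:tilde}), so it has to be evaluated on a fixed frame, as is done in the
appendices of \cite{FT2}. Take a frame of $TM$ such that each $H^i$ is spanned
by some of its members, and let $\theta^J$ denote the wedge products of the dual
coframe. Then $\tilde d(f\theta^J)=f\,d\theta^J$. Since
$(d-\tilde d)(f\theta^J)=df\wedge\theta^J$, we have $\tilde d\equiv d\equiv d_0$.
This proves the following.

\begin{corollary}
Whenever $\tilde d$ is a complex, all the results of Section \ref{sec:main} hold
with $\tilde d$ in place of $d$, the cohomology being that of
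$(\Omega,\tilde d)$. In particular, $\tilde D=\tilde d_c$.
\end{corollary}

This applies to a left-invariant frame on a Lie group with a left-invariant
filtration, where $\tilde d$ is the Chevalley--Eilenberg differential.

\begin{remark}
Even if $\tilde d^2\neq0$, the two constructions give the same operator on
$E_0$. We drop the tildes. The proofs of Lemma \ref{lem:split} and Proposition
\ref{prop:P} are unchanged, provided $\Pi_E$ is left in the form
$(\id-Qd)(\id-dQ)$. As before, $\Pi_0L^{-1}=L^{-1}\Pi_E=\Pi_0\Pi_E$, and this
equals $\Pi_0$ on $Z$. Since $dE\subseteq Z$ and $Q\Pi_0=0$, we get
\[
\Pi_0L^{-1}dL\,\Pi_0=\Pi_0\,d\,\Pi_E\Pi_0=\Pi_0\,d\,(\id-Qd-dQ)\Pi_0 .
\]
\end{remark}

\subsection{General base pairs}
The operator $D$ is defined in \cite{FT2} for any \emph{base pair}. This is a
pair of algebraic operators $d_0'\equiv d_0$ and $\delta_0'\equiv\delta_0$, of
degrees $1$ and $-1$ and of square zero, which are disjoint in the sense of
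Kostant \cite{Kos61}:
\[
\ker(\delta_0'd_0')=\ker d_0',\qquad\ker(d_0'\delta_0')=\ker\delta_0' .
\]
Section \ref{sec:main} applies to any such pair. To see this, it suffices to
construct operators $\Pi_0$ and $d_0^{-1}$ for it that respect the filtration and
satisfy \eqref{eq:AZ}--\eqref{eq:Pi0}.

The operator $\Box_0':=d_0'\delta_0'+\delta_0'd_0'\equiv\Box_0$ is block
triangular, so it has the same characteristic polynomial as $\Box_0$ at each
point. Its generalised kernel thus has locally constant dimension, and the
spectral projection $\Pi_0'$ onto it is smooth. We now drop the primes. In each
fibre, $\Pi_0$ and $(\Box_0+\Pi_0)^{-1}$ are polynomials in $\Box_0$. They
therefore respect the filtration and the degree, and commute with $d_0$ and
$\delta_0$.

For large $m$ we have $d_0(\delta_0d_0)^m\Pi_0=d_0\Box_0^m\Pi_0=0$. Disjointness
removes the factors on the left one at a time, leaving $d_0\Pi_0=0$. Likewise
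$\delta_0\Pi_0=0$. Define $d_0^{-1}:=\delta_0(\Box_0+\Pi_0)^{-1}$, which has the
same kernel and image as $\delta_0$. Then
\[
d_0^{-1}d_0+d_0d_0^{-1}=\Box_0(\Box_0+\Pi_0)^{-1}=\id-\Pi_0 .
\]
Applied to $a\in A$, this identity gives $d_0^{-1}d_0a=a$. Applied to a general
form, it gives \eqref{eq:hodge}.

\appendix

\section{Examples}\label{sec:examples}

Both examples take place on $\mathbb R^3$, with coordinates $(x,y,t)$.

\begin{ex}
Let $\theta=dt-x^2dy$, $H^1=\ker\theta$ and $H^2=T\mathbb R^3$, and declare
$dx,dy,\theta$ orthonormal. Then $d_0\theta=-2x\,dx\wedge dy$. So $\Pi_0\theta$
is zero where $x\neq0$ and equals $\theta$ where $x=0$. On this filtered
Riemannian manifold $\Pi_0$ does not preserve smooth forms, and neither $d_c$
nor $D$ is defined.
\end{ex}

\begin{ex}\label{ex:tilde}
The expression $-\omega([V_0,V_1])$ equals $-1$ for $\omega=dx$,
$V_0=\partial_x$ and $V_1=x\partial_x$, although $V_0$ and $V_1$ are
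proportional. So it does not define a $2$-form, and a frame is needed to define
$\tilde d$.

Not every frame gives a complex. Take $\theta^1=dx$, $\theta^2=e^tdy$ and
$\theta^3=dt-x\,dy$, with the contact distribution $H^1=\ker\theta^3$. Then
$d\theta^2=-\theta^2\wedge\theta^3$ and
$d\theta^3=-e^{-t}\theta^1\wedge\theta^2$, so that
\[
\tilde d^2\theta^3=-e^{-t}\,\theta^1\wedge\theta^2\wedge\theta^3\neq0 .
\]
\end{ex}

\end{document}
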